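\documentclass[aps,prb,twocolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact study of single-molecule magnets with fourth order anisotropy and their ground state level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study where, in the three-dimensional space of magnetic fields, the first order transition of a single-molecule magnet is a true crossing of the two lowest levels. We treat any spin $S\geq2$ with tetragonal or trigonal anisotropy of arbitrary strength, and a class of orthorhombic anisotropies. We prove that, away from the easy axis, the crossings are confined to $\nu=4$, $6$ and $2$ half-planes, respectively. Each of them is a doublet at which the fidelity drops exactly to zero. Under an explicit inequality, the Berry charge on each half-plane is the integer nearest to $2S/\nu$. For weak transverse anisotropy this integer is the exact number of crossings. The low temperature heat capacity near a crossing is also obtained.
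\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Single-molecule magnets (SMMs) have been a testing ground for the quantum mechanics of a large spin since magnetic bistability was found in $\mathrm{Mn_{12}}$ \cite{sessoli,gatteschi}. At special values of the magnetic field, called diabolical points, their tunnel splitting vanishes and the two lowest levels cross. This was predicted by Garg \cite{garg} and observed in $\mathrm{Fe_8}$ \cite{wernsdorfer}. For finite spin, these are the only fields at which the ground state can change discontinuously.

Lohr-Robles, L\'opez-Moreno and Hess \cite{source} described the quantum phase transitions (QPTs) of SMMs with fourth order anisotropy by the Maxwell set of a semiclassical potential, where two wells are equally deep. That work and its sequel \cite{sequel} are restricted to $B_y=0$. In the numerical example of Ref.~\cite{source} the fidelity drops only slightly along most of the Maxwell set, but falls to zero at two points surrounded by rings of high heat capacity. The semiclassical analysis does not say where such points can lie, or how many there are.

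For second order anisotropy these questions are settled \cite{kececioglu,tabrizi}. With fourth order terms, the only general exact result we know of is the sum rule of Bruno \cite{bruno}, which fixes the total signed charge of the crossings. Park and Garg \cite{park} studied tetragonal magnets perturbatively and numerically, in a plane where the Hamiltonian is real and the crossings were expected to lie. Trigonal interference patterns have been computed \cite{liu} and measured \cite{atkinson}. Symmetry alone does not keep the crossings in mirror planes, and in $\mathrm{Fe_8}$ most of them leave these planes \cite{bruno,li,tabrizi}. Our aim is to prove confinement for tetragonal and trigonal magnets, for every field and with no assumption on the size of the anisotropy, and then to count the crossings.

In Section \ref{sec:ham} we write the Hamiltonian as a hopping problem on a planar graph. In Section \ref{sec:location} the crossings are located, and in Section \ref{sec:number} they are counted. Section \ref{sec:examples} treats particular SMMs. The fidelity and the heat capacity are the subject of Sections \ref{sec:fidelity} and \ref{sec:heat}, and Section \ref{sec:conclusions} contains the conclusions.

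\section{Hamiltonian}\label{sec:ham}

We take $S\geq2$ and the Hamiltonian of Ref.~\cite{source},
\begin{align}
H={}&DS_z^2+E(S_x^2-S_y^2)+g\mu_B\,\bm S\cdot\bm B\nonumber\\
&+B_4^0O_4^0+B_4^2O_4^2+B_4^3O_4^3+B_4^4O_4^4 .\label{eq:H}
\end{align}
Up to a constant, the Stevens operators are
\begin{align*}
O_4^0&=35S_z^4+[25-30S(S+1)]S_z^2,\\
O_4^2&=\tfrac14\{7S_z^2-S(S+1)-5,\;S_+^2+S_-^2\},\\
O_4^3&=\tfrac14\{S_z,\;S_+^3+S_-^3\},\qquad O_4^4=\tfrac12(S_+^4+S_-^4).
\end{align*}
We call $z$ the easy axis, although the sign of $D$ is not restricted. Let $N=2S$, and label the states $|SM\rangle$ by sites $j=S+M=0,\dots,N$. Define
\begin{gather*}
b=he^{i\phi}=g\mu_B(B_x+iB_y),\qquad h\geq0,\\
s_j=\sqrt{(j+1)(N-j)} .
\end{gather*}
Then $H_{jj}=V_j+g\mu_BB_zM$ with $V_j=V_{N-j}$, and $H_{j,j+1}=bs_j/2$.

We consider three classes of molecules. In each, the only other elements above the diagonal are
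\begin{equation}
H_{j,j+n}=c_j=\hat c_j\,s_js_{j+1}\cdots s_{j+n-1}
\end{equation}
for a single value of $n$.
\begin{itemize}
\item \emph{Tetragonal}, $n=4$: $E=B_4^2=B_4^3=0$ and $\hat c_j=B_4^4/2\neq0$.
\item \emph{Trigonal}, $n=3$: $E=B_4^2=B_4^4=0$, $B_4^3\neq0$ and $\hat c_j=B_4^3(2j+3-N)/4$.
\item \emph{Orthorhombic}, $n=2$: $B_4^3=B_4^4=0$, and the numbers
\[2\hat c_j=E+B_4^2[7(M+1)^2-S(S+1)+2]\]
are all positive or all negative. This is automatic if $B_4^2=0$ and $E\neq0$.
\end{itemize}
All theorems below refer to these classes. The \emph{critical half-planes} are given by $h>0$, arbitrary $B_z$, and
\begin{equation}\label{eq:planes}
\begin{aligned}
\cos n\phi&=\operatorname{sgn}c_j &&(n=2,4),\\
\sin3\phi&=0&&(n=3).
\end{aligned}
\end{equation}
Their number is $\nu=n$ for even $n$, and $\nu=6$ for $n=3$.

Let $\mathcal E_0\leq\mathcal E_1\leq\dots$ be the energy levels, $G=\mathcal E_1-\mathcal E_0$ the gap, $K=H-\mathcal E_0\geq0$, and $W=\|K\|$ the width of the spectrum. A \emph{crossing} is a field at which $G=0$.

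\subsection{Planar graph and fluxes}\label{sec:graph}

For $h>0$, the sites form a graph with \emph{short} bonds $(j,j+1)$ and \emph{long} bonds $(j,j+n)$. Replace $|j\rangle$ by $(-e^{-i\phi})^j|j\rangle$ and write, on each bond,
\begin{equation}
H_{jk}=-t_{jk}e^{iA_{jk}},\quad t_{jk}>0,\quad A_{kj}=-A_{jk}.
\end{equation}
The short bonds have $A=0$. Define $\gamma\in(-\pi,\pi]$ by
\begin{equation}
e^{i\gamma}=(-1)^{n+1}e^{-in\phi}\operatorname{sgn}c_0 .
\end{equation}
For even $n$ we take $A_{j,j+n}=\gamma$, and the critical half-planes are $\gamma=\pi$. For $n=3$ we take $A_{j,j+3}=\gamma$ on the \emph{lower} bonds, $2j+3<N$, and $A_{j,j+3}=\gamma-\pi$ on the \emph{upper} bonds, $2j+3>N$. A bond with $2j+3=N$ is absent. The critical half-planes are then $\gamma=0,\pi$.

The graph is planar. Draw the short bonds along the spiral with radius $u+1$ and polar angle $2\pi u/n$, with site $j$ at $u=j$. The long bonds are radial segments between successive turns. The central face $f_1$ is bounded by the sites $0,1,\dots,n$.

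A \emph{cycle} $\mathcal C$ is an oriented closed path without repeated sites, and its \emph{flux} $A(\mathcal C)$ is the sum of the $A_{jk}$ along it. Let $\ell(\mathcal C)$ be its net number of outward long steps. Its net number of short steps is $-n\ell$, so it winds $-\ell$ times around the origin. A simple closed curve winds at most once, and therefore
\begin{equation}\label{eq:flux}
A(\mathcal C)=\ell(\mathcal C)\gamma\in\{0,\pm\gamma\}\qquad(n=2,4).
\end{equation}
The direction of the field thus acts as an Aharonov--Bohm flux through $f_1$. For $n=3$ there is an additional flux $\pi$ through the face between the last lower bond and the first upper bond.

For a vector $\psi_j=\rho_je^{i\chi_j}$, with arbitrary phases at its zeros, put $\alpha_{jk}=A_{jk}+\chi_k-\chi_j$. Then
\begin{equation}\label{eq:form}
\langle\psi|K|\psi\rangle=\sum_jK_{jj}\rho_j^2-2\sum_{\rm bonds}t_{jk}\rho_j\rho_k\cos\alpha_{jk}.
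\end{equation}
We will change the phases by means of the standard criterion for potentials on a network \cite{schrijver}.

\begin{lemma}\label{lem}
Let $\beta_{jk}=\beta_{kj}\geq0$ satisfy $\sum_{\mathcal C}\beta_{jk}\geq|A(\mathcal C)|$ for every cycle. Then there are real $\chi_j$ with $|A_{jk}+\chi_k-\chi_j|\leq\beta_{jk}$ on every bond.
\end{lemma}

\emph{Proof.} Give the step $j\to k$ the length $\beta_{jk}-A_{jk}$. No closed walk has negative length, so there is a least length $\chi_k$ of a walk from $0$ to $k$. It satisfies $\chi_k\leq\chi_j+\beta_{jk}-A_{jk}$ for both orientations of each bond. $\square$

Let $\beta^\psi_{jk}\in[0,\pi]$ be the distance from $\alpha_{jk}$ to $2\pi\mathbb Z$. Since $\sum_{\mathcal C}\alpha_{jk}=A(\mathcal C)$, these numbers satisfy the inequality of the lemma on every cycle with $|A(\mathcal C)|\leq\pi$.

\section{Location of the level crossings}\label{sec:location}

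\begin{theorem}\label{th1}
Let $h>0$.

(a) Outside the critical half-planes the ground state is nondegenerate. For $n=2,4$,
\begin{equation}\label{eq:gap}
G\geq\frac{3W}{8}\left(\frac{Sh^2\cos^4(\gamma/2)}{8W^2}\right)^{\lceil S\rceil}.
\end{equation}

(b) At a crossing on a critical half-plane $\phi=\phi_*$ the ground level is exactly twofold. There is $J>0$ such that, at fixed $h$ and $B_z$,
\begin{equation}\label{eq:kink}
\mathcal E_{0,1}(\phi)=\mathcal E_0(\phi_*)\mp J|\phi-\phi_*|+O(|\phi-\phi_*|^2).
\end{equation}
\end{theorem}

By (b), the spin component normal to the half-plane jumps by $2J/h$, so every such crossing is a first order transition.

There are related results for Schr\"odinger operators on an annulus. The ground state is simple away from half-integer flux if there is an axis of symmetry \cite{hhn}, and at most twofold at half-integer flux \cite{hhoo}. Multiplicity bounds for signed graphs, under a transversality hypothesis, are given in Ref.~\cite{arav}. We do not use these results, but the first step in the proof of (b) is a nodal argument of the same kind.

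\subsection{Tetragonal and orthorhombic symmetry}

Let $|\gamma|<\pi$ and $\kappa=\cos(\gamma/2)$. Take any vector $\psi$ and any site $v$, and put $\delta=\langle\psi|K|\psi\rangle$ and $R=\sum_kt_{vk}\rho_k$.

Choose $\beta=|\gamma|/2$ on the bonds at $v$, and $\beta=\beta^\psi$ on the others. A cycle through $v$ contains two bonds at $v$, so Lemma \ref{lem} applies by (\ref{eq:flux}). Form $\psi'$ with the resulting phases, keeping all moduli except $\rho'_v=\kappa R/W$.

The terms of (\ref{eq:form}) that do not involve $v$ have not increased. Those that involve $v$ add up to at least $-2\rho_vR$ for $\psi$, and to at most $-\kappa^2R^2/W$ for $\psi'$. Since $K\geq0$,
\[0\leq\delta+2\rho_vR-\kappa^2R^2/W .\]
Hence, for every neighbor $k$ of $v$,
\begin{equation}\label{eq:harnack}
t_{vk}\rho_k\leq R\leq\frac{2W}{\kappa^2}\rho_v+\frac{\sqrt{W\delta}}{\kappa}.
\end{equation}

The span of the two lowest eigenvectors contains a unit vector that vanishes at the site $\lfloor S\rfloor$, and it has $\delta\leq G$. Every short bond has $t\geq t_0=h\sqrt{S/2}$. Put
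\[\lambda=\frac{2W}{\kappa^2t_0}\geq2,\qquad\sigma=\frac{\sqrt{WG}}{\kappa t_0}.\]
Iterating (\ref{eq:harnack}) gives $\rho\leq2\sigma\lambda^{l-1}$ at $l$ short steps from the zero. Therefore
\[1\leq8\sigma^2\sum_{l=1}^{\lceil S\rceil}\lambda^{2l-2}\leq\frac{8G}{3W}\lambda^{2\lceil S\rceil},\]
which is (\ref{eq:gap}).

\subsection{Trigonal symmetry}\label{sec:trigonal}

Here some cycles have flux $\pi$ for every field, and a different argument is needed. By complex conjugation we may assume $0<\gamma<\pi$. We eliminate the sites $0,1,\dots$ with $M\leq-2$ from $K$, one at a time, by taking Schur complements. This preserves positive semidefiniteness and the dimension of the kernel.

When $j$ is the first remaining site, denote the current matrix elements by
\begin{align*}
x&=-K_{j,j+1},&y&=-K_{j+1,j+2},\\
z&=-K_{j,j+2},&w&=-K_{j,j+3}=|c_j|e^{i\gamma}.
\end{align*}
The pivot $p=K_{jj}$ is positive because $w\neq0$. With $a=t_{j+2,j+3}>0$, eliminating $j$ gives
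\begin{equation}\label{eq:schur}
x'=y+\frac{\bar xz}{p},\quad y'=a+\frac{\bar zw}{p},\quad z'=\frac{\bar xw}{p}.
\end{equation}
We claim that after each step $x,y,z$ are nonzero, with arguments $\xi,\eta,\zeta$ that satisfy
\begin{equation}\label{eq:sector}
\xi\geq0,\qquad\eta\geq0,\qquad\xi+\eta<\zeta\leq\gamma .
\end{equation}
After the first step $\xi=\eta=0$ and $\zeta=\gamma$. If (\ref{eq:sector}) holds, then (\ref{eq:schur}) gives
\[\eta<\xi'<\zeta-\xi,\quad0\leq\eta'\leq\gamma-\zeta,\quad\zeta'=\gamma-\xi,\]
so it holds again.

We eliminate the sites with $M\geq2$ in the same way, starting from $N$. Read in this direction, the long bonds have phase $\pi-\gamma\in(0,\pi)$. Let $\tilde x,\tilde y,\tilde z$ be the mirror counterparts of $x,y,z$, taken above the diagonal. Their complex conjugates satisfy (\ref{eq:sector}) with $\pi-\gamma$ in place of $\gamma$. If a central short bond receives contributions from both ends, we assign half of its original value to each end. This does not affect the induction, in which that value enters only as a positive summand.

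For even $N$ three sites remain, which we relabel $1,2,3$. The elements of $-K$ in positions $12$, $23$, $13$ are $x+\tilde y$, $y+\tilde x$, $z+\tilde z$. Deleting the last row and the first column leaves the minor
\begin{equation}\label{eq:minor1}
\mathcal M=(x+\tilde y)(y+\tilde x)+K_{22}(z+\tilde z).
\end{equation}
For odd $N$ four sites remain. The elements of $-K$ in positions $12$, $23$, $34$, $13$, $24$, $14$ are $x$, $y+\tilde y$, $\tilde x$, $z$, $\tilde z$, $0$. The corresponding minor is, up to sign,
\begin{align}
\mathcal M={}&x(y+\tilde y)\tilde x+K_{33}x\tilde z\nonumber\\
&+K_{22}z\tilde x+z\,\overline{(y+\tilde y)}\,\tilde z .\label{eq:minor2}
\end{align}
Expand the products. By (\ref{eq:sector}), every nonzero term has its argument in $[\gamma-\pi,\gamma]$. The terms from the first product are nonzero and have their arguments in the open interval. Thus $\operatorname{Im}(e^{-i\gamma}\mathcal M)<0$, and the kernel of $K$ is one-dimensional. This completes the proof of (a).

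We will also need an estimate for $\gamma=\pi/2$, bounded $B_z$ and $h\to0$. The pivots satisfy $|w|^2/W\leq p\leq W$. By induction in (\ref{eq:schur}), $x,y,z$ are $O(h)$, the real parts of $x$ and $y$ are at least $t_0/2$, and $\xi,\eta,\gamma-\zeta$ are $O(h)$. The same holds at the other end. All terms of $\mathcal M$ have nonnegative real part, so the first product gives $|\mathcal M|\geq\mathrm{const}\cdot h^3$.

The minor is bounded by the product of the nonzero eigenvalues of the reduced matrix, each of which is at most $W$. Moreover $K$ is congruent to the direct sum of the pivots and the reduced matrix, through a bounded matrix with bounded inverse. Hence, with a positive constant,
\begin{equation}\label{eq:h3}
G\geq\mathrm{const}\cdot h^3\qquad(\gamma=\pi/2).
\end{equation}

\subsection{Critical half-planes}

We now prove (b). We may take $\gamma=\pi$, since for $n=3$ time reversal, $\bm B\to-\bm B$, exchanges $\gamma=0$ and $\pi$. Then $K$ is real. Let $f_2$ be the outer face for even $n$, and the face with the additional flux for $n=3$. A cycle has flux $\pi$ if $f_1$ is on its right and $f_2$ on its left, $-\pi$ in the opposite case, and zero if it does not separate them. The graph stays connected when any one site is removed, because a long bond passes over each site other than $0$ and $N$.

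\emph{Step 1. A real ground state cannot vanish at two sites of $f_1$.} Suppose that $\psi$ does. The form (\ref{eq:form}) is a sum of nonnegative contributions from the connected components of the support. We may therefore restrict $\psi$ to one component $X$.

The bonds with $K_{jk}\psi_j\psi_k<0$ connect $X$, since otherwise a change of sign on part of $X$ would make the form negative. Choose a spanning tree $\mathcal T$ of such bonds. If $v\notin X$ is adjacent to $X$, the equation $\sum_kK_{vk}\psi_k=0$ has two terms of opposite sign. Their two bonds and a path in $\mathcal T$ form a cycle $\mathcal C_v$ along which the product of the $-K_{jk}$ is negative. So $\mathcal C_v$ separates $f_1$ from $f_2$.

By Menger's theorem there are two paths from the two given zeros to a fixed site of $X$ that share only that site. Stop each just before it first enters $X$. We get disjoint paths outside $X$, ending at sites $v\neq v'$ adjacent to $X$.

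A tree does not separate the plane, so some curve leads from $f_2$ to $f_1$ without meeting $\mathcal T$. Follow it until it first meets $\mathcal C_v\cup\mathcal C_{v'}$, say at a point of $\mathcal C_v\setminus\mathcal T$. Continue along that bond to $v$, then back along the path that ends at $v$, and enter $f_1$. This route avoids $\mathcal C_{v'}$, which is a contradiction.

It follows that the ground level is at most twofold. At a crossing let $\psi^{(1)},\psi^{(2)}$ be a real basis of it, and put $\psi=\psi^{(1)}+i\psi^{(2)}$. By Step 1, $\operatorname{Im}(\bar\psi_j\psi_k)\neq0$ on every bond of $f_1$.

\emph{Step 2. The doublet splits linearly.} Apply Lemma \ref{lem} with $\beta=\beta^\psi$, keeping the moduli. The new vector $\psi'$ has $|\alpha_{jk}|\leq\beta^\psi_{jk}\leq\pi$. By (\ref{eq:form}) it is again a ground state, and $|\alpha_{jk}|=\beta^\psi_{jk}$ wherever $\rho_j\rho_k\neq0$. Its currents
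\[I_{jk}=2t_{jk}\rho_j\rho_k\sin\alpha_{jk}\]
are conserved at each site and are nonzero on every bond of $f_1$.

A conserved current is a sum of positive currents $I_{\mathcal C}$ around cycles that follow its direction. Along such a cycle $0<\alpha_{jk}<\pi$, so $A(\mathcal C)>0$. Thus $f_1$ is on its right and $\ell(\mathcal C)\in\{0,1\}$. In particular, the current runs clockwise on every bond of $f_1$. We may then choose the boundary of $f_1$, which has $\ell=1$, as the first cycle of the decomposition. This gives
\[\langle\psi'|\partial_\gamma H|\psi'\rangle=\sum_jI_{j,j+n}=\sum_{\mathcal C}I_{\mathcal C}\,\ell(\mathcal C)>0 .\]
At $\gamma=\pi$ the matrix $\partial_\phi H=-n\,\partial_\gamma H$ is purely imaginary. On the real doublet it is therefore traceless and nonzero, with eigenvalues $\pm J$. First order perturbation theory gives (\ref{eq:kink}). $\square$

\section{Number of level crossings}\label{sec:number}

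The \emph{charge} of an isolated set of crossings is the Chern number of the ground state on a surface that encloses it. Its sign is fixed so that a free spin has charge $2S$ at $\bm B=0$. The Zeeman term dominates at large field, so the crossings form a bounded set of total charge $2S$ \cite{bruno}.

\subsection{Charge of a half-plane}

We assume that the easy axis dominates, in the sense that
\begin{equation}\label{eq:easy}
V_j-V_0>|c_j|+|c_{j-n}|,\qquad0<j<N,
\end{equation}
where absent bonds count as zero.

\begin{theorem}\label{th2}
Assume (\ref{eq:easy}). If $2S/\nu$ lies halfway between two integers, assume also that the crossings do not accumulate at $\bm B=0$. Then there is no crossing on the easy axis except $\bm B=0$, which is one exactly when $\nu$ does not divide $2S$. The crossings on each critical half-plane have the same total charge $Q$, and
\begin{equation}\label{eq:Q}
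|Q-2S/\nu|\leq1/2 .
\end{equation}
\end{theorem}

\emph{Proof.} At $h=0$ the matrix splits into chains of sites joined by long bonds. The lowest state of each chain is nondegenerate and has no zeros on it. Since $\mathcal E_0\leq V_0-g\mu_B|B_z|S$, condition (\ref{eq:easy}) makes $K$ strictly diagonally dominant in the rows $0<j<N$. Only the chains that contain $0$ or $N$ can therefore carry a ground state. They coincide exactly when $\nu$ divides $N$, and then there is no crossing on the axis.

Suppose that they differ. For a ground state on the chain of $0$, diagonal dominance, applied successively from the far end, shows that $\rho_j$ decreases with $j$. The mean of $M$ over this chain is negative, so $\langle S_z\rangle<0$. Likewise a ground state on the chain of $N$ has $\langle S_z\rangle>0$. Comparison with the time reversed state shows that any ground state has $B_z\langle S_z\rangle\leq0$. So the only crossing on the axis is a doublet at $\bm B=0$.

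To find its charge $q$ we return to the basis $|SM\rangle$. Let $\Pi$ project on the sites $0,N$, and let $P$ project on the two lowest levels. Near $\bm B=0$ the isometry $U=P\Pi(\Pi P\Pi)^{-1/2}$ is analytic, and
\begin{equation}\label{eq:eff}
U^\dagger HU=d_0+d_1\sigma_1+d_2\sigma_2+d_3\sigma_3,
\end{equation}
with Pauli matrices $\sigma_i$ on the two end sites. The signs of $\langle S_z\rangle$ give $\partial d_3/\partial B_z\neq0$. Hence $d_3=0$ is an analytic surface $B_z=B_z(b)$. Let $\Delta(b)$ be the $(0,N)$ element of (\ref{eq:eff}) on this surface, where $G=2|\Delta|$. The nearby crossings are the zeros of $\Delta$, and their charges are its winding numbers, up to a common sign.

Rotation by $2\pi/n$ multiplies $\Delta$ by $e^{2\pi iN/n}$, and time reversal gives $\Delta(-b)=(-1)^N\Delta(b)$. The Taylor series of $\Delta$ therefore contains only monomials
\begin{equation}\label{eq:select}
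b^k\bar b^{\,l}\quad\text{with}\quad k-l\equiv N\pmod\nu .
\end{equation}

We claim that its lowest degree is at most $\nu/2$. For $n=3$ this follows from (\ref{eq:h3}). For even $n$ take $\gamma=0$, and choose a residue class modulo $n$ that is equal or adjacent to the classes of both $0$ and $N$. Take a unit vector in the range of $P$ that vanishes at a site of this class. Using (\ref{eq:harnack}) along long bonds and at most one short bond, we find $\rho_0,\rho_N=O(\sqrt G/h)$. But $\rho_0^2+\rho_N^2$ is bounded away from zero, so $G\geq\mathrm{const}\cdot h^2$. This proves the claim for $n=4$. For $n=2$, $N$ is odd, so the degree is odd by (\ref{eq:select}) and must be one.

If $N\not\equiv\nu/2\pmod\nu$, the lowest homogeneous part of $\Delta$ is thus a single monomial. The origin is an isolated crossing, with $|q|\leq\nu/2$. If $N\equiv\nu/2$, that part is a nonzero combination of $b^{\nu/2}$ and $\bar b^{\,\nu/2}$. After multiplication by a suitable constant phase, $\operatorname{Re}\Delta$ has exactly $\nu$ zeros on each small circle. Again $|q|\leq\nu/2$.

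By Theorem \ref{th1}, all other crossings form disjoint compact sets in the $\nu$ half-planes. Rotations and time reversal permute these sets transitively. They preserve the charge, since time reversal both conjugates the ground state and reverses the orientation of field space. Therefore $2S=\nu Q+q$, with $q=0$ if the origin is not a crossing. $\square$

\subsection{Weak transverse anisotropy}

A signed count leaves room for crossings whose charges cancel. These do not occur when the transverse anisotropy is weak. We call a twofold crossing a \emph{cone} if the gap opens linearly in every direction.

\begin{theorem}\label{th3}
Let $V_j>V_0$ for $0<j<N$, and replace $c_j$ by $\epsilon^nc_j$. For all sufficiently small $\epsilon>0$, each critical half-plane contains exactly
\begin{equation}\label{eq:count}
Q=\left\lceil\frac{2S}{\nu}-\frac12\right\rceil
\end{equation}
crossings. All are cones of charge $+1$, and for $n=2,4$ they have $B_z=0$. The only other possible crossing is $\bm B=0$, with charge $2S-\nu Q$.
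\end{theorem}

\emph{Proof.} At $\epsilon=0$ the matrix is tridiagonal and the only crossing is $\bm B=0$. The crossings are uniformly bounded, so for small $\epsilon$ they all lie near the origin. There (\ref{eq:eff}) defines an analytic function $\Delta(b,\epsilon)$ that obeys (\ref{eq:select}), whether or not $\nu$ divides $N$. For even $n$, time reversal followed by a rotation through $\pi$ about $z$ shows that the surface $d_3=0$ is $B_z=0$.

Every term of $\Delta$ changes $M$ by $N$, so it has total degree at least $N$ in $b,\bar b,\epsilon$. The part of degree $N$ is the usual perturbative sum over increasing paths $0=j_0<\dots<j_l=N$ \cite{park},
\begin{equation}\label{eq:paths}
\Delta_N(b,\epsilon)=\sum_{\rm paths}\frac{H_{j_0j_1}\cdots H_{j_{l-1}j_l}}{\prod_{0<i<l}(V_0-V_{j_i})}.
\end{equation}
Write $N=\nu m+r$ with $0\leq r<\nu$. By (\ref{eq:select}), $\Delta_N(u,1)=u^rY(u^\nu)$, where $Y$ is a polynomial of degree $m$.

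\emph{Step 1. $Y(0)\neq0$.} This coefficient comes from the paths with $r$ short steps. For even $n$ they all have the same sign.

For $n=3$ they have $2m$ long steps, and the sign is set by the parity of the number of upper bonds. Call a path balanced if it has $m$ upper bonds. In a path with more than $m$ lower bonds, the $(m+1)$th starts at a site $j\geq3m$ with $2j+3<6m+r$. Hence $r=4$ or $5$, and $j=3m$. Such a path begins with $m+1$ long steps and has no further lower bonds.

Let $k$ be the site that this path reaches by its $(r-3)$th short step. Then $N-k$ is a multiple of $3$ and is at most $3m$, so it also lies on the path. Exchange the portions on $[0,N-k]$ and $[k,N]$ by the reflection $j\to N-j$. The new path is balanced and has the opposite weight. The map is injective, because $k$ is the end of the last short step of the new path.

The paths with more than $m$ upper bonds cancel in the mirror way. The two families of images are disjoint, since one uses the bond $(3m,3m+3)$ and the other uses its mirror image, which overlaps it. Only balanced paths remain, all of one sign. Among them is the path with all its short steps in the middle. Thus $Y(0)\neq0$.

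\emph{Step 2. Upper bound.} For a critical direction $\phi_*$, continue $f(h)=\Delta(he^{i\phi_*},\epsilon)$ analytically from real to complex $h$. At $\epsilon=0$ it has a zero of order $N$, so for small $\epsilon$ it has exactly $N$ zeros in a fixed small disk. In particular Theorem \ref{th2} applies.

As $\epsilon\to0$, $\epsilon^{-N}f(\epsilon u)$ tends to $\Delta_N(ue^{i\phi_*},1)$ locally uniformly. By Hurwitz's theorem, the zeros of $f$ divided by $\epsilon$ tend to the roots of this polynomial. Its $\nu m$ nonzero roots are invariant under rotation by $2\pi/\nu$, so at most $m$ of them are positive. Of the other $r$ zeros of $f$, at least $\min(r,\nu-r)$ are at $h=0$ by (\ref{eq:select}), and the rest occur in pairs $\pm h$. The number $Z$ of positive zeros, counted with multiplicity, therefore satisfies
\begin{equation}\label{eq:Z}
Z\leq m+\max(0,\,r-\nu/2).
\end{equation}

\emph{Step 3. Comparison with the charge.} In the gauge of Section \ref{sec:graph}, $d_2$ vanishes on the half-plane. At a crossing $\partial_\phi d_2\neq0$ by the proof of Theorem \ref{th1}(b), and $\partial d_3/\partial B_z\neq0$. A zero of $f$ of odd order thus has charge $\pm1$, and one of even order has charge zero. Hence $Q\leq Z$ and $Q\equiv Z\pmod2$.

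If $r\leq\nu/2$, then (\ref{eq:Q}) and (\ref{eq:Z}) give $m\leq Q\leq Z\leq m$. If $r>\nu/2$, they give $Q=m+1$ and $Z\leq m+2$, so $Z=Q$ by parity. In both cases $Z=Q$ has the value (\ref{eq:count}). Every positive zero must then be simple and of charge $+1$. At a simple zero the Jacobian of $(d_1,d_2,d_3)$ is nonzero, so the crossing is a cone. $\square$

When $r>\nu/2$ there are more than $2S$ cones, and the origin has negative charge. The additional cones are invisible in the leading polynomial (\ref{eq:paths}). Park and Garg found such points numerically for the pair $M=-10,9$ of $\mathrm{Mn_{12}}$ \cite{park}.

\section{Application to some examples of SMMs}\label{sec:examples}

We use the parameters collected in Tables I and II of Ref.~\cite{source}, with energies in kelvin. Condition (\ref{eq:easy}) can be checked by hand from
\begin{align*}
V_j-V_0={}&(S^2-M^2)\\
&\times\{-D-5B_4^0[7M^2+(S-1)(S-5)]\}.
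\end{align*}

\subsection{$\mathrm{Fe_4}$ complexes}

Here $S=5$. Compound (\textbf{5}) has $D=-0.64$, $E=0$ and $B_4^0=1.439\times10^{-5}$, so it is trigonal once a term $B_4^3\neq0$ is included. We have $V_j-V_0>5.6$ and $|c_j|\leq138|B_4^3|$. Condition (\ref{eq:easy}) thus holds for $|B_4^3|\leq0.02$, which is twice the value used in Ref.~\cite{source} for compound (\textbf{3}). Each of the six half-planes carries charge $2$, and the origin carries charge $-2$. A calculation at $B_y=0$ sees exactly one third of the crossings at nonzero field.

The tabulated parameter sets with $E\neq0$, which omit $B_4^3$, belong to the orthorhombic class. They have $V_j-V_0>2.6$ and $|c_j|\leq15E<0.7$. All their crossings lie in the $xz$-plane, with charge $5$ on each side of the easy axis.

\subsection{$\mathrm{Mn_{12}}$ and $\mathrm{Fe_6}$ complexes}

For $\mathrm{Mn_{12}}$, $S=10$, $D=-0.676$, $B_4^0=2.51\times10^{-5}$ and $B_4^4=-1.18\times10^{-4}$. Then $V_j-V_0>11$ and $|c_j|<0.72$. Every crossing has $|B_x|=|B_y|\neq0$, and each of the four half-planes carries charge $5$. This agrees with the five ground state crossings on a hard half-axis found in Ref.~\cite{park} for other $\mathrm{Mn_{12}}$ parameters. With the tabulated sign of $B_4^4$, the plane $B_y=0$ contains no crossing at all.

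For $\mathrm{Fe_6}$ the tabulated parameters violate (\ref{eq:easy}). Theorem \ref{th1} still confines all crossings to the $xz$-plane.

\subsection{Other fourth order anisotropies}

Cubic anisotropy is the tetragonal case with $D=0$ and $B_4^4=5B_4^0$. Theorem \ref{th1} can then be applied about each of the three fourfold axes. For $B_4^0>0$ a crossing requires $B_xB_y=B_yB_z=B_zB_x=0$, and for $B_4^0<0$ it requires $|B_x|=|B_y|=|B_z|$. For every $S\geq2$, all crossings therefore lie on the hard axes, $\langle100\rangle$ or $\langle111\rangle$ respectively.

The restriction to a single value of $n$ cannot be dropped. Start from the cones of Theorem \ref{th3} with $B_4^4<0$, and add a small $E$. The cones persist near the diagonals $|B_x|=|B_y|$, which lie in neither of the remaining vertical mirror planes. Our theorems thus do not cover $\mathrm{Fe_8}$ with both $E$ and $B_4^4$. Nor do they cover the numerical example of Ref.~\cite{source}, which has both $E$ and $B_4^3$.

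\section{Fidelity}\label{sec:fidelity}

At fixed $h>0$ and $B_z$, consider the ground state fidelity \cite{gu} under a rotation of the field,
\begin{equation}
F(\phi,d\phi)=|\langle\Psi_0(\phi-d\phi)|\Psi_0(\phi+d\phi)\rangle|^2 .
\end{equation}
By Theorem \ref{th1}(a) it is well defined for all small $d\phi\neq0$. At a crossing, the two states tend to the two orthogonal eigenvectors of $\partial_\phi H$ in the doublet. Elsewhere the ground state is continuous. Therefore
\begin{equation}
\lim_{d\phi\to0}F=\begin{cases}0&\text{at a crossing},\\1&\text{otherwise}.\end{cases}
\end{equation}
Wherever the Maxwell set lies off the critical half-planes and the easy axis, a dip in the fidelity disappears as the increment is reduced.

Time reversal makes the spectrum and the fidelity of (\ref{eq:H}) even in $\bm B$, for all values of the parameters. Each of the two zeros reported in Ref.~\cite{source} must therefore have a partner at the opposite field. The asymmetry described there cannot be a property of the Hamiltonian.

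\section{Heat capacity at finite temperature}\label{sec:heat}

The heat capacity is $C=(\langle K^2\rangle-\langle K\rangle^2)/k_BT^2$. With $X=G/k_BT\geq2$, the second moment gives
\begin{equation}
C\leq2S\,k_BX^2e^{-X}.
\end{equation}
By Theorem \ref{th1}(a), $C$ vanishes exponentially as $T\to0$, uniformly on compact sets that avoid the critical half-planes and the easy axis.

Near a crossing with $h>0$, put $\phi-\phi_*=uk_BT/J$. By Theorem \ref{th1}(b) exactly two levels contribute as $T\to0$, and
\begin{equation}
\frac{C}{k_B}\longrightarrow\frac{u^2}{\cosh^2u}.
\end{equation}
This is the Schottky form, with maxima of height about $0.44$ at $u\tanh u=1$, or $u\approx\pm1.2$. Every such crossing thus produces a double peak when the field is rotated. Around a cone the maxima lie asymptotically on the ellipsoid $G\approx2.4\,k_BT$. Its plane sections are rings of the kind seen in Ref.~\cite{source}.

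\section{Conclusions}\label{sec:conclusions}

We have obtained exact results on the first order transitions of SMMs with fourth order anisotropy, for all three components of the field. Away from the easy axis, the ground state of a tetragonal or trigonal magnet can be degenerate only on four or six half-planes, whatever the spin $S\geq2$ and the strength of the anisotropy. Each degeneracy is a doublet with a jump of the magnetization, zero fidelity and a double peak in the heat capacity.

Under condition (\ref{eq:easy}), which holds for the $\mathrm{Mn_{12}}$ and $\mathrm{Fe_4}$ parameters above, Theorem \ref{th2} gives the charge of each half-plane. We proved that this charge equals the number of crossings only for sufficiently weak transverse anisotropy, and we have not estimated that threshold. Crossings of excited levels and molecules with two competing transverse anisotropies remain open.

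\end{document}
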